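\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\uc}{\mathbb{S}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Limits of q-laminations in the language of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Mimbs, Oversteegen and Valkenburg proved that every Hausdorff
limit of q-laminations is sibling invariant. The converse is false. We
give a necessary and sufficient condition, valid in every degree: a
lamination is a limit of q-laminations if and only if, at each scale, it
is carried by a finite tree which supports a partially defined map with
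three stated properties. We also prove that every such limit is a limit
of laminations of postcritically finite polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Thurston \cite{thu09} modeled polynomials of degree $d$ by
\emph{invariant laminations}. These are closed families of non-crossing
chords of the unit disk, compatible with the angle $d$-tupling map. A
connected, locally connected Julia set gives a \emph{q-lamination}, that
is, a lamination generated by an invariant equivalence relation on the
circle. The q-laminations do not form a closed set, so in order to treat
all polynomials one has to study their Hausdorff limits. We call these
\emph{limit laminations}.

With this in mind, Blokh, Mimbs, Oversteegen and Valkenburg
\cite{bmov13} introduced \emph{sibling invariant} laminations. They
proved that this class is closed, contains all q-laminations, and is
contained in Thurston's class. It is an upper bound for the set of limit
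laminations, and the bound is not attained in any degree
(Example~\ref{e:adic}).

For $d=2$ the limit laminations were determined by Blokh, Oversteegen,
Ptacek and Timorin \cite{bopt16, bot18}, who also found necessary
conditions on periodic leaves and gaps in all degrees. For $d=3$, the
recent paper \cite{bot26} describes the possible limits of dendritic
laminations whose critical portraits converge to a given portrait. It
does so when that portrait has no periodic endpoints and when it is
$(\ol{0\frac13},\ol{0\frac23})$. To our knowledge no characterization of
limit laminations was known for any $d\ge 3$.

We give one for all $d$ in Theorem~\ref{t:main}. Cut the circle into
$d^n$ equal arcs. A finite tree records which pairs of arcs are joined by
leaves, and we say that it \emph{carries} the lamination. The lamination
is a limit if and only if, for every $n$, such a tree supports an
\emph{admissible tree map}. This map sends the tree into itself with at
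most $d-1$ subtrees attached, and no dynamics has to be given on the
attached subtrees. Nothing is assumed about the lamination; in
particular, it need not be proper.

The same theorem contains a closing lemma: laminations of postcritically
finite polynomials are dense among all limit laminations. This covers
q-laminations with Siegel gaps, wandering polygons or infinitely many
renormalizations. The difficulty is that every large gap must survive the
perturbation, while moving one critical value may destroy the gaps on
which the position of another one depends.

The proof relies on the Hubbard trees of Douady and Hubbard \cite{dh}, on
Poirier's realization theorem \cite{poi93}, and on the theory of
topological polynomials in \cite{bl02, kiw02}. Growing and lifting trees
are familiar tools, see \cite{bl02, blmw}. The form of the criterion is
suggested by Thurston's treatment of chain recurrent geodesic laminations
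through train tracks \cite{thu86}. A related closing lemma, for
non-renormalizable polynomials, appears in \cite{wz25}.

Our criterion asks for one finite object at each scale. We do not bound
the number of its vertices of valence two. Thus we obtain neither a
decision procedure nor a finite list of axioms like that of
\cite{bmov13}.

\section{Classical definitions}

\subsection{Preliminaries}

Fix $d\ge2$. Identify the boundary $\uc$ of the unit disk $\disk$ with
$\mathbb R/\mathbb Z$, write $\si_k(t)=kt$, and set $\si=\si_d$. A
\emph{lamination} is a closed set of chords, called \emph{leaves}, no two
of which meet in $\disk$. All points of $\uc$ count as degenerate leaves.

We regard laminations as compact subsets of the space of chords and use
the Hausdorff metric on such subsets. In \cite{bmov13} one compares the
unions of leaves instead. Convergence in our sense implies convergence of
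the unions, and by compactness every limit of unions arises in this way.

An equivalence relation $\sim$ on $\uc$ is \emph{laminational} if it is
closed, its classes are finite and have disjoint convex hulls, and $\si$
maps each class onto a class as a positively oriented covering. The edges
of these convex hulls and the points of $\uc$ form the
\emph{q-lamination} $\lam_\sim$. A monic postcritically finite polynomial
$P$ of degree $d$ defines such a relation by the common landing of
external rays. Its q-lamination is denoted by $\lam_P$.

A lamination is \emph{sibling invariant} if it contains the image and a
preimage of each of its leaves, and each leaf with non-degenerate image
is one of $d$ disjoint leaves with that image. Put $X_n=\si^{-n}(0)$.

\begin{exa}\label{e:adic}
The chords joining consecutive points of $X_n$, for all $n\ge1$, form a
sibling invariant lamination; siblings are obtained by rotation. It is
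not a limit lamination. Otherwise some q-lamination has leaves
$\ol{s\,a}$ and $\ol{t\,b}$ with $s,t$ close to $0$, $a$ close to
$d^{-2}$ and $b$ close to $-d^{-2}$. These leaves do not cross their
images, so $s\le0\le t$. They do not cross each other, so $t\le s$. Hence
$a$ is equivalent to $0$. But the class of $0$ consists of fixed points,
and $a$ is not fixed.
\end{exa}

\subsection{Topological polynomials}\label{ss:top}

We recall the standard model of a laminational relation $\sim$, see
\cite{bl02, kiw02}. Collapsing the convex hull of each class turns the
plane into a plane again. Let $K$ and $J$ be the images of $\ol\disk$ and
$\uc$. The images of the radial half-lines outside $\ol\disk$ are the
\emph{external rays}. We compactify the plane by a circle at infinity,
and identify the result with $\ol\disk$ when we speak of trees.

The components of $K\sm J$ are Jordan domains, called \emph{Fatou
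domains}. Each is eventually periodic, and the return map to the boundary
of a periodic one is conjugate to an irrational rotation or to $\si_k$
with $k\ge2$. Hence their closures can be identified with unit disks so
that $z\mapsto z^d$ induces a branched covering $F$ of degree $d$ which
has the form $re^{it}\mapsto re^{i(kt+b)}$ on each of them. So Fatou
domains have \emph{centers} and \emph{radii}. Centers and points of $J$
will be called \emph{nodes}. All critical points of $F$ are nodes.

Two points $z,w\in K$ are joined by a unique \emph{regulated} arc
$[z,w]$, which meets each closed Fatou domain within at most two radii.
Finitely many points span a finite regulated tree, whose branch points
are nodes. Regulated arcs lift to regulated arcs. A regulated arc with no
critical point in its interior is mapped homeomorphically onto a
regulated arc (see \cite{dh} and \cite[Section I.1]{poi93}; the arguments
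are topological).

Each node $z$ has a circle $C_z$ of \emph{directions}. For a center this
is the circle of radii. At a point $z\in J$, the external rays alternate
with the components of $K\sm\{z\}$. These components correspond to the
\emph{holes} of the class of $z$, that is, to its complementary arcs. We
mark the rays and the components at equal distances on a circle $C_z$. In
both cases $F$ induces an affine covering $C_z\to C_{F(z)}$, whose degree
is the local degree of $F$.

\subsection{Hubbard trees}

An \emph{abstract Hubbard tree} is a finite planar tree $H$ with rational
angles between the edges at each vertex, a degree $\deg z\ge1$ for each
vertex $z$, and a self-map. The map sends vertices to vertices, is
injective on edges, and multiplies the angles at $z$ by $\deg z$. A
vertex is a \emph{Julia} vertex if the cycle into which it falls has only
vertices of degree one. At a periodic Julia vertex with $m$ edges, the
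angles must be multiples of $1/m$. The tree is \emph{expanding} if the
ends of every edge joining Julia vertices have non-adjacent images under
some iterate.

\begin{thm}[{\cite[Theorems A and B]{poi93}}]\label{t:poi}
An expanding abstract Hubbard tree with $\sum(\deg z-1)=d-1$ is realized
as a regulated tree of a postcritically finite polynomial $P$ of degree
$d$, with the same vertex dynamics, degrees and angles. At a periodic
Julia vertex exactly one external ray lands between any two consecutive
edges, and $P$ acts on these rays as it acts on the sectors between the
edges.
\end{thm}

Here angles at a point $z$ of the Julia set are measured by spacing the
components of $K(P)\sm\{z\}$ equally.

\section{Admissible tree maps}

\subsection{Trees which carry a lamination}

Let $n\ge2$. The closed arcs into which $X_n$ cuts $\uc$ are called
\emph{$n$-arcs}.

\begin{dfn}[Carrying]
An \emph{$n$-tree} is a finite tree $T\subset\ol\disk$ whose set of
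endpoints is $T\cap\uc=X_n$. It cuts the disk into \emph{faces}, one for
each $n$-arc. Two $n$-arcs are \emph{neighbors} if they are equal or
their faces have a common boundary arc. The tree $T$ \emph{carries} a
lamination $\lam$ if every leaf of $\lam$ joins two neighbors, and any
two neighbors are joined by a (possibly degenerate) leaf of $\lam$.
\end{dfn}

We consider $n$-trees up to isotopy, so there are finitely many for each
$n$. The next lemma is immediate, since $n$-arcs are closed and have
length $2\pi d^{-n}$.

\begin{lem}\label{l:carry}
The laminations carried by a given $n$-tree form a closed set of diameter
at most $2\pi d^{-n}$.
\end{lem}

For a laminational relation $\sim$, let $T_n(\sim)$ be the union of the
external rays with arguments in $X_n$ and the regulated tree spanned by
their landing points. For a postcritically finite polynomial $P$, write
$T_n(P)$ for the tree of its relation. It can be drawn in the dynamical
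plane of $P$, using internal rays as radii.

\begin{lem}\label{l:qcarry}
The tree $T_n(\sim)$ carries $\lam_\sim$.
\end{lem}

\begin{proof}
Let $(a,b)$ be a hole of the class of $z\in J$, with $a\ne b$. If $(a,b)$
or $[b,a]$ misses $X_n$, then $a$ and $b$ lie in one $n$-arc. Otherwise
the tree leaves $z$ in the direction of this hole, along an arc which
separates $X_n\cap(a,b)$ from the rest of $X_n$. The two faces along this
arc belong to $n$-arcs containing $a$ and $b$.

Conversely, equal or adjacent $n$-arcs are joined by a degenerate leaf.
The faces of two other neighbors share an arc whose ends are branch
points. This closed arc contains a point $z\in J$. The hole of $z$ in a
direction along the arc splits $X_n$ as the arc does, so the endpoints of
the hole give the required leaf.
\end{proof}

\subsection{The definition}

In the following definition, vertices stand for gaps and edges for
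bundles of parallel leaves. The part $A\sm D$ records where critical
values lie when they are too close to the circle to be seen at scale
$d^{-n}$.

\begin{dfn}[Tree map]\label{d:map}
A \emph{tree map} of depth $n$ consists of the following data.
\begin{enumerate}
\item Finite trees $D\subset A$ in $\ol\disk$ with
$D\cap\uc=A\cap\uc=X_n$, the points of $X_n$ being endpoints. A finite
set $V\subset A\cap\disk$ of \emph{vertices} contains all other endpoints
and all branch points of $A$ and $D$. It cuts $A$ into \emph{edges},
which join two vertices, and \emph{rays}, which end in $X_n$.
\item A continuous map $f:D\to A$ which sends vertices to vertices, is
injective on each edge, and maps the ray at $x$ homeomorphically onto the
ray at $\si(x)$.
\item For each vertex $z$, an oriented circle $C_z$ of \emph{directions},
on which the edges and rays at $z$ are marked in their cyclic order.
\item For each vertex $z\in D$, an orientation preserving covering
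$f_z:C_z\to C_{f(z)}$. It sends the direction of each edge or ray of $D$
to the direction in which its image starts.
\end{enumerate}
We call $z$ \emph{critical} if $\deg f_z>1$. We require that
$\sum(\deg f_z-1)=d-1$ and that each endpoint of $A$ outside $D$ is the
image of a critical vertex.

The $n$-tree $T$ spanned by $X_n$ in $D$ is the \emph{skeleton}. If
$D=T$, we speak of a tree map \emph{on} $T$.
\end{dfn}

The components of $A\sm D$ are called \emph{hairs}; there are at most
$d-1$ of them. A hair is attached to $D$ at a vertex, its \emph{base},
and leaves the base in its \emph{root direction}. A direction at $z$
\emph{points to} $w\in A$ if the arc $[z,w]\subset A$ starts in this
direction.

The \emph{orbit} of a point, or of a direction, is followed for as long
as the map is defined. If the orbit of a point leaves $D$, then the point
\emph{escapes}, and the last point of the orbit lies on a hair. A vertex
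which does not escape falls into a cycle. It is a \emph{Fatou} vertex if
this cycle contains a critical vertex, and a \emph{Julia} vertex
otherwise. Composing the maps $f_z$ along a cycle gives the \emph{return
map} of $C_z$. A cycle is \emph{flexible} if its return maps are
conjugate to an irrational rotation or to $\si_k$ with $k\ge2$.

\begin{dfn}[Grounded hairs]
The \emph{grounded} hairs form the smallest family containing every hair
with one of the following properties.
\begin{itemize}
\item[(G1)] Some image of its root direction points to a critical vertex.
\item[(G2)] Its base falls into a flexible cycle.
\item[(G3)] Its base escapes into a grounded hair.
\end{itemize}
\end{dfn}

\begin{dfn}[Admissible tree map]
A tree map is \emph{admissible} if:
\begin{itemize}
\item[(A1)] every return map is conjugate to a rotation or to some
$\si_k$, and the vertex $\beta$ of the ray at $0$ is not critical;
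\item[(A2)] no edge joining Julia vertices is \emph{periodic}, that is,
mapped homeomorphically onto itself by an iterate of $f$;
\item[(A3)] all hairs are grounded.
\end{itemize}
\end{dfn}

Suppose that the return map at one vertex of a cycle is affine in some
coordinate. Pulling this coordinate back makes $f_z$ affine for all $z$
which fall into the cycle. In particular, the condition on return maps
may be checked at one vertex of each cycle.

\subsection{The main theorem}

\begin{thm}\label{t:main}
For every $d\ge2$ and every lamination $\lam$ the following are
equivalent.
\begin{enumerate}
\item $\lam$ is a limit of $\si_d$-invariant q-laminations.
\item $\lam$ is a limit of laminations of postcritically finite
polynomials of degree $d$.
\item For every $n\ge2$, the lamination $\lam$ is carried by an $n$-tree
on which there is an admissible tree map.
\end{enumerate}
\end{thm}

We derive it in Section~\ref{s:space} from two propositions about a fixed
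depth $n$. They are proved in the next two sections.

\section{Admissible tree maps extend to polynomials}

\begin{prop}\label{p:real}
The skeleton of an admissible tree map of depth $n$ equals $T_n(P)$ for
some postcritically finite polynomial $P$ of degree $d$. One can choose
$P$ so that all Fatou and escaping vertices become points of its Fatou
set.
\end{prop}

We will extend the map over the hairs one edge at a time. Along the way
we make one critical vertex periodic, and we send every vertex of every
hair to a preimage of it. These preimages have room for any number of
branches. We need two lemmas.

\begin{lem}\label{l:turn}
By changing only the data {\rm(3)} and {\rm(4)} of
Definition~\ref{d:map}, and keeping all degrees, one can turn an
admissible tree map into an admissible tree map whose hairs are grounded
by means of {\rm(G1)} and {\rm(G3)} alone. In particular, if there are
hairs, then one of them satisfies {\rm(G1)}.
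\end{lem}

\begin{proof}
Assume that there are hairs. Let $O$ be a flexible cycle and let $B$ be
the set of vertices which fall into $O$. We arrange (G1) for all hairs
based in $B$, changing nothing outside $B$. Doing this for each flexible
cycle proves the lemma.

Choose coordinates in which $f_z(t)=k_zt+b_z$ for $z\in B$. Call a marked
direction at a vertex of $B$ \emph{tied} to a hair if its orbit reaches
the root direction of that hair and meets no root direction earlier.
Suppose that we move the root directions slightly. Solving the affine
equations backwards determines new positions of the tied directions, and
we leave the other marks in place. The marks keep their cyclic order, so
we again have a tree map. If all marks are tied, then we may also change
the constants $b_z$ slightly.

Some critical vertex is mapped outside $D$, so it is not in $O$. Let
$\delta$ be a direction at a vertex of $O$ which points to it.

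Suppose first that the return map is conjugate to $\si_k$, $k\ge2$. Then
the iterated preimages of any direction at $O$ are dense in $C_z$ for all
$z\in B$. Assume that $\delta$ is tied to a hair $h$. Moving the root
direction of $h$ by $t$ moves $\delta$ by at most $|t|$. It moves the
$m$-th image of the root direction by $q_mt$, where $q_m\to\infty$. Take
a large $m$ for which this image is at the vertex of $\delta$. Then a
small $t$ makes it equal to $\delta$. Now, whether or not $\delta$ is
tied, move each remaining root direction to a nearby iterated preimage of
$\delta$. This does not move $\delta$.

Suppose next that the return map is an irrational rotation. No direction
at $O$ is periodic, so all marks are tied. In particular, $\delta$ is
tied to a hair $h$ based in $O$. Keep the root direction of $h$ in place,
and change one $b_z$, $z\in O$, so that the rotation number becomes a
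nearby reduced fraction $p/q$ with $q$ large. Now $\delta$ is periodic,
and so the root direction of $h$ returns to $\delta$. The iterated
preimages of $\delta$ are $1/q$-dense in $C_z$ for all $z\in B$. Move the
remaining root directions to the nearest such preimages.
\end{proof}

Given a critical vertex $c$, call a vertex a \emph{$c$-vertex} if its
orbit contains $c$. By an \emph{enlargement} of a tree map we mean an
extension which adds to $D$ finitely many arcs and non-critical,
non-periodic vertices, and does not change the hairs. An enlargement has
the same skeleton and the same cycles, and has no new periodic edges. So
it preserves admissibility and property (G1).

\begin{lem}\label{l:lift}
Let $c$ be a critical vertex, and suppose that some hair satisfies
{\rm(G1)}. Then, after an enlargement, there is a hair whose root
direction is mapped in one step to a direction pointing to a $c$-vertex.
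\end{lem}

\begin{proof}
Let $\delta$ be a direction at a vertex $b\in D$ such that $f_b(\delta)$
points to a $c$-vertex $w$. We claim that, after an enlargement, either
$\delta$ points to a $c$-vertex or the conclusion of the lemma holds.

Declare all points of $D\cap f^{-1}(V)$ to be vertices. The circle of a
new vertex is a copy of the circle of its image. Now every edge of $D$
maps onto an old edge. We lift the arc $\gamma=[f(b),w]$, starting at $b$
in the direction $\delta$. If the current direction is that of an edge of
$D$, we follow this edge. At its far end we choose a direction which maps
to the direction of the next edge of $\gamma$. It differs from the
direction by which we arrived, so the lifted path is an arc. The process
stops in one of three ways.
\begin{itemize}
\item We reach a preimage of $w$. Then $\delta$ points to a $c$-vertex.
\item The current direction is not marked. We attach to $D$ a new edge in
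this direction and map it homeomorphically onto the rest of $\gamma$. Its
far end is a new vertex, with a copy of $C_w$ as its circle. Again
$\delta$ points to a $c$-vertex.
\item The current direction is the root direction of a hair. Its image
points to $w$, so the conclusion of the lemma holds.
\end{itemize}
This proves the claim. Below we assume that the third outcome never
occurs, since otherwise we are done.

Let $\delta_0$ be the root direction of a hair with property (G1), and
let $\delta_1,\dots,\delta_m$ be its images, where $\delta_m$ points to a
critical vertex $c'$. Note that $m\ge1$. We first make $\delta_m$ point
to a $c$-vertex. If $c'$ is not itself a $c$-vertex, then $f(c')\ne c$,
and at least two directions at $c'$ map to the direction from $f(c')$ to
$c$. One of them does not point to the vertex of $\delta_m$. Apply the
claim to it. Then $\delta_m$ points, through $c'$, to a $c$-vertex.

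Now apply the claim to $\delta_{m-1},\dots,\delta_1$ in turn. In the end
$\delta_1$ points to a $c$-vertex, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:real}]
\emph{Step 1: removing the hairs.}
Suppose that there are hairs. By Lemma~\ref{l:turn} we may assume that
one of them satisfies (G1). Let $v$ be an endpoint of $A$ on this hair,
and let $c$ be a critical vertex with $f(c)=v$. We keep $c$ and $v$ fixed
and maintain admissibility together with the property
\begin{equation}\tag{$*$}
\text{$c$ is periodic, or $v$ lies on a hair which satisfies (G1).}
\end{equation}

As long as there are hairs, we may assume that one satisfies (G1): use
$(*)$, or Lemma~\ref{l:turn} if $c$ is periodic. By Lemma~\ref{l:lift},
after an enlargement there are a hair with base $a$ and first edge
$[a,z]$, and a $c$-vertex $w$, such that the image of the root direction
points to $w$. Add $[a,z]$ to $D$ and map it homeomorphically onto
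$[f(a),w]$. Let $f_z:C_z\to C_w$ be an orientation preserving
homeomorphism which sends the direction from $z$ to $a$ to the direction
from $w$ to $f(a)$.

In two cases we choose $f_z$ with more care. In both, the orbit of $w$
ends at $v$, and it defines a covering $\pi:C_w\to C_v$ of degree
$k\ge2$.
\begin{itemize}
\item Suppose that $z$ lies strictly between $a$ and $v$. At least two
directions at $w$ are mapped by $\pi$ to the direction from $v$ to $c$.
One of them differs from the direction from $w$ to $f(a)$. We let $f_z$
send the direction from $z$ to $v$ to it. Then the new hair containing
$v$ satisfies (G1).
\item Suppose that $z=v$. Choose coordinates in which $\pi(t)=kt$, and
let $f_z$ be a rotation. Then $c$ becomes periodic, with return map
conjugate to $\si_k$.
\end{itemize}

Thus $(*)$ is preserved. Since $z$ is now a $c$-vertex, the only cycle
that can be created is the cycle of $c$. It is a flexible Fatou cycle, so
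(A1) and (A2) persist.

We check (A3). By $(*)$, every hair whose base is a $c$-vertex is
grounded, by (G2) or (G3). This applies to the new hairs, which are based
at $z$. For the old hairs, (G1) and (G2) persist. A base which used to
escape into the hair containing $z$ is now either a $c$-vertex or escapes
into a new hair. So all hairs are grounded, by induction on the number of
uses of (G3).

Each such step lowers the number of vertices in $A\sm D$ by one. We
arrive at an admissible tree map with $D=A$ and the original skeleton. By
$(*)$, all vertices which used to escape are now Fatou vertices.

\emph{Step 2: the polynomial.}
Let $H$ be the union of the edges of $A$. It is a non-degenerate
invariant tree, since $\beta$ is not critical. Along a Julia cycle the
maps $f_z$ permute the edges. Hence the return map has finite order, and
we can choose a coordinate in which it is a rotation and the edges are
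equally spaced. On each Fatou cycle choose a coordinate in which a return
map is $\si_k$. Pull these coordinates back to all vertices. The
directions of edges are preperiodic, so the angles between them are
rational. Thus $H$ is an abstract Hubbard tree.

It is expanding. Otherwise all images of some edge with Julia ends are
single edges, and one of them is periodic, contrary to (A2). Let $P$
realize $H$ as in Theorem~\ref{t:poi}.

\emph{Step 3: the rays.}
Let $m$ be the number of edges at $\beta$. The map $f_\beta$ is a
rotation which fixes the ray at $0$, so it is the identity. Let $R$ be
the external ray of $P$ which lands at $\beta$ in the same sector of $H$
as the ray at $0$. Then $P(R)=R$, and we normalize $P$ so that $R$ has
argument $0$.

Let $z$ be the vertex of the ray at $x\in X_n$. Then $f^n(z)=\beta$; let
$k$ be the degree of $f^n$ at $z$. The preimages in $C_z$ of the edges at
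$\beta$ are $km$ equally spaced directions, and they include all edges at
$z$. The set $K(P)\sm\{z\}$ has $km$ components. Since the realization
preserves angles, we can match these directions with these components, in
cyclic order, so that each edge is matched with the component containing
it.

The ray at $x$ lies between two consecutive directions. Let $R_x$ be the
external ray between the corresponding components. Both $f^n$ and $P^n$
multiply angles at $z$ by $k$, and they act in the same way on the
directions of edges. Hence $P^n(R_x)=R$. Different rays at $z$ lie in
different sectors, because $f^n$ is injective on each sector.

So the $R_x$ are all the $d^n$ rays in $P^{-n}(R)$, and their union with
$H$ is the same planar tree as $A$. By the cyclic order, $R_x$ has
argument $x$. Hence $T_n(P)$ is the skeleton.
\end{proof}

\section{q-laminations give admissible tree maps}\label{s:nec}

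\begin{prop}\label{p:nec}
For every laminational relation $\sim$ and every $n\ge2$ there is an
admissible tree map on $T_n(\sim)$.
\end{prop}

We use the notation of Subsection~\ref{ss:top}. Put $T=T_n(\sim)$, and
let $A$ be the regulated tree spanned by $T$ and the critical values of
$F$.

Every critical point $c$ lies in $T$. Indeed, the arc from $F(c)$ to the
point $0$ at infinity has two lifts which leave $c$ in different
directions, and they end in $X_1$. Also $F(T)\subset A$, because the
critical points and the landing points of the rays cut $T$ into pieces
whose images are spanned by points of $A$.

Thus $F:T\to A$ would be a tree map if it had a finite invariant set of
vertices. We use the words hair, orbit and escape for it as before; in
particular, orbits stop when they leave $T$. Call a point of $A\cap K$
\emph{tame} if its orbit is finite, and \emph{wild} otherwise. Centers in
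$A$ and landing points of the rays of $T$ are tame.

\subsection{The hairs are grounded}

\begin{lem}\label{l:ground}
All hairs of $F:T\to A$ are grounded.
\end{lem}

\begin{proof}
Let $\delta$ be a direction into $K$ at a node $z$. Its \emph{branch} is
the set of $w\in K$ such that $[z,w]$ starts in the direction $\delta$.
Let $|\delta|$ be the measure of the set of arguments of the rays landing
in the branch. If $z\in J$, then $|\delta|$ is the length of a hole and
is positive. Consequently $|\delta|=0$ only if $z$ is a center and the
branch is a single radius. A branch without critical points is mapped
bijectively onto the branch of $F(\delta)$, and then
$|F(\delta)|=d|\delta|$.

Let $h$ be a hair with base $a$ and root direction $\delta$. By induction
we may assume that each hair whose root direction $\delta'$ satisfies
$|\delta'|>|\delta|$ is grounded.

Suppose that $|\delta|>0$. There is a least $m$ such that the branch of
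$F^m(\delta)$ contains a critical point. If $F^j(a)\in T$ for all $j<m$,
then (G1) holds. Otherwise $a$ escapes at a time $j$ with $1\le j<m$,
into a hair with root direction $\delta'$. The branch of $F^j(\delta)$
has no critical point, so this direction leads away from $T$. Hence its
branch is contained in that of $\delta'$. We get
$|\delta'|\ge d^j|\delta|>|\delta|$, and (G3) holds.

Suppose that $|\delta|=0$, so that $a$ is a center. If $a$ does not
escape, it falls into a cycle of centers, and (G2) holds. If $a$ escapes
into a hair with root direction $\delta'$, then the branch of $\delta'$
contains a center. So $|\delta'|>0$, and (G3) holds.
\end{proof}

Note that the proof uses only a finite part of the orbit of each base.

\subsection{Arcs which stay in the tree}

Call an arc $I\subset J$ \emph{confined} if all its images lie in $T$.
Subarcs of images of confined arcs are confined. Let $Z$ be the finite
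set of critical points, branch points of $T$, and landing points of the
rays of $T$.

\begin{lem}\label{l:conf}
Let $I$ be a confined arc. Then:
\begin{enumerate}
\item some image of $I$ meets $Z$;
\item $I$ contains a preperiodic point;
\item some iterate of $F$ is not injective on $I$;
\item two points of $I$ are mapped to the same critical point by
different iterates of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose not. Choose two interior points of $I$ at which external
rays, with arguments $s\ne t$, land from the same side of $I$. Each
$F^k(I)$ lies in a component of $T\sm Z$, and $F$ is an orientation
preserving homeomorphism near it. So the images of the two rays always
land from the same side, and therefore lie in one face of $T$. Thus
$\si^k(s)$ and $\si^k(t)$ lie in one $n$-arc for every $k$, which is
impossible.

(2) By (1), applied to subarcs, infinitely many points of $I$ are mapped
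into $Z$. As the iterates of $F$ are finite-to-one, $F^i(I)$ meets
$F^j(I)$ for some $i<j$. Put $g=F^{j-i}$ and
$U=\bigcup_{k\ge0}g^k(F^i(I))$. Then $U\subset T$ is connected and
$g(U)\subset U$. It suffices to find a fixed point of $g$ in $U$.

Suppose that there is none. The set $\ol U\sm U$ consists of endpoints of
the tree $\ol U$. For each such endpoint $p$ remove from $U$ a short arc
$(q,p)$, and let $r$ be the retraction onto the remaining compact tree.
The map $r\circ g$ has a fixed point. It must be one of the points $q$,
with $g(q)\in(q,p)$. Letting the removed arcs shrink, we find an endpoint
$p$ with $g(p)=p$ and points $q$ arbitrarily close to $p$ with
$g(q)\in(q,p)$. If $q$ is close enough, then $g$ is injective on $[q,p]$
and so maps $(q,p)$ into itself. Moreover, the first $j-i$ images of
$(q,p)$, starting with the arc itself, miss $Z$. This contradicts (1).

(3) Suppose that all iterates are injective on $I$. By (2), preperiodic
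points are dense in $I$. So some image of a subarc of $I$ is an arc $I'$
with periodic ends. Some iterate $g$ of $F$ fixes these ends and is an
increasing homeomorphism of $I'$. Its preperiodic points are dense, so
$g$ is the identity on $I'$. But there are only countably many periodic
classes, a contradiction.

(4) By (3), applied to subarcs, infinitely many points of $I$ are mapped
to critical points. Now use again that iterates are finite-to-one.
\end{proof}

Call a set $S\subset T$ of tame points \emph{independent} if, for all
$z\in S$, the orbit of $F(z)$ misses $S$. Any orbit contains at most one
point of an independent set.

\begin{lem}\label{l:indep}
Let $y\in T$ be wild. Every sufficiently small arc $I\subset T\cap K$
containing $y$ has arbitrarily large independent subsets.
\end{lem}

\begin{proof}
Suppose that a point of $I$ escapes. Take the least $m$ with
$F^m(I)\not\subset T$. All points of some subarc escape at time $m$, and
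they form an independent set.

Suppose that no point escapes, and that $I$ contains a segment of a
radius $\rho$. The center of $\rho$ is preperiodic and $T$ has finitely
many radii at each center. So $\rho$ is preperiodic and its points are
tame. Periodic radii occur only at centers in critical cycles, so $T$
contains finitely many of them. The wild point $y$ lies on none of these
closed radii. Hence, for small $I$, the radius $\rho$ is not periodic,
and the interior of the segment is independent.

In the remaining case $I$ is confined. By Lemma~\ref{l:conf}(3) some
iterate folds $I$, and so it maps two disjoint subarcs homeomorphically
onto one confined arc. By Lemma~\ref{l:conf}(2) they contain two
preperiodic points with the same image, and at most one of these is
periodic. Thus every confined arc contains a preperiodic point which is
not periodic.

Repeating the folding, we find arbitrarily many disjoint subarcs of $I$
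which one iterate $F^k$ maps onto a common confined arc. Choose in that
arc a preperiodic, non-periodic point $t$. Its $F^k$-preimages in the
subarcs are independent, since a relation $F^j(z)=z'$ among them with
$j>0$ would give $F^j(t)=t$.
\end{proof}

\subsection{Closing the orbits}

\begin{proof}[Proof of Proposition~\ref{p:nec}]
\emph{Step 1: the points to be preserved.}
Choose a finite set $E\subset A$ of nodes, called \emph{special} points,
which contains:
\begin{itemize}
\item the set $Z$, the critical values, and the branch points of $A$;
\item the parts of the orbits of the bases used in
Lemma~\ref{l:ground}, each of which includes the image of the base;
\item the whole orbit of each tame point of $E$.
\end{itemize}
All other points of $A\cap K$ are non-critical and have valence two in
$A$.

The special points cut $T\cap K$ into closed arcs. In each such arc $e$
we choose \emph{guards} as follows.
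\begin{itemize}
\item[(a)] If $e$ meets a Fatou domain, the guard is the center of such a
domain. It belongs to $e$.
\item[(b)] If $e\subset J$ and some point of $e$ escapes, the guard is
such a point.
\item[(c)] Otherwise $e$ is confined, and the guards are two points as in
Lemma~\ref{l:conf}(4).
\end{itemize}
Let $W_0$ consist of $E$, the orbits of all tame guards, and the orbit
segments which lead from the guards of type (c) to their critical point.
Put
$$
W=W_0\cup F(W_0\cap T),\qquad Y=\{y\in W\cap T: F(y)\notin W\}.
$$
Then $Y$ is disjoint from $W_0$ and consists of wild points.

\emph{Step 2: a tree map satisfying {\rm(A1)} and {\rm(A3)}.}
Choose disjoint small arcs $I_y\subset T$, $y\in Y$, with $y$ in the
interior of $I_y$ and $I_y\cap W=\{y\}$. By Lemma~\ref{l:indep}, the
interior of $I_y$ contains an independent set $S_y$ with $M>|Y|^2$
points.

Pick points $z_y\in S_y$ uniformly and independently at random. The
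probability that $z_y$ lies in the orbit of $F(z_{y'})$ is zero for
$y'=y$ and at most $1/M$ for $y'\ne y$. So we can choose the $z_y$ in
such a way that none of them belongs to the union $Q$ of the orbits of
the points $F(z_y)$. The set $Q$ is finite and consists of tame points.

Let $\psi$ be a homeomorphism of $T$ which is the identity outside the
interiors of the arcs $I_y$ and which maps
$$
(Q\cap I_y)\cup\{y\}\quad\text{onto}\quad(Q\cap I_y)\cup\{z_y\}
\qquad(y\in Y).
$$
It exists because the two sets have equally many points. Put
$f=F\circ\psi$ and $V=W\cup Q$. Then $f$ agrees with $F$ near
$(W\cap T)\sm Y$, and it maps $Y\cup(Q\cap T)$ into $Q$. So
$f(V\cap T)\subset V$.

At points of $W$ keep the circles of directions of $F$, and at points of
$(W\cap T)\sm Y$ keep the coverings induced by $F$. The points of
$Y\cup(Q\sm W)$ have valence two. Give each point of $Q\sm W$ a circle on
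which its two edges are opposite. At points of $Y\cup(Q\sm W)$ lying in
$T$, let $f_z$ be any orientation preserving homeomorphism with the
correct values on the two edges, and take it to be a rotation if
$f(z)\in Q\sm W$. This defines a tree map on $T$.

Tame points of $W$ keep their orbits. Wild points of $W$ are eventually
mapped into $Q$, so they are not periodic. Hence every cycle of $f$ is
either a cycle of $F$ in $W_0$ or lies in $Q\sm W$, and (A1) holds. Here
we use that a periodic class is mapped bijectively onto itself, so that
periodic points of $J$ are not critical. Condition (A3) holds by
Lemma~\ref{l:ground} and the choice of $E$.

\emph{Step 3: the edges which violate {\rm(A2)}.}
Let $N_0$ be the union of the periodic edges with Julia ends. Call an
edge \emph{null} if some iterate of $f$ maps it into $N_0$, and let $N$
be the union of the closed null edges. Then $f(N)\subset N$, and an edge
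is null if its image lies in $N$. We prove two claims.

(i) \emph{A null edge with a periodic end lies in $N_0$.} Such an end
belongs to a Julia cycle, along which the maps $f_z$ are bijective. They
permute the directions of the edges of $N_0$, so no other direction is
mapped to one of those. This proves (i).

It follows that the components of $N_0$ are components of $N$. They are
exactly the components of $N$ which some iterate maps into themselves,
and they contain no critical vertex.

(ii) \emph{A component of $N$ contains at most one special point.}
Otherwise it contains one of the arcs $e$ of Step 1, together with its
guards. A guard of type (b) still escapes, so it is not in $N$. A guard
of type (a) in $N$ would fall into a non-critical cycle of centers with a
periodic direction. This is impossible, as the return map of such a cycle
is an irrational rotation. In case (c), the sets $f^i(e)$ and $f^j(e)$
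contain the same critical vertex for some $i<j$. The component of $N$
containing this vertex is mapped into itself by $f^{j-i}$, contrary to
the consequence of (i) stated above.

\emph{Step 4: collapsing.}
Collapse each component of $N$ to a vertex. By (ii), a component is
either an arc of points of valence two, or a union of such arcs issuing
from one special point. So the planar type of $A$ is unchanged, and the
special points remain distinct. The map $f$ induces a map $\bar f$ of the
new vertices. The image of a non-null edge is not contained in $N$, so
its ends have distinct $\bar f$-images. Extend $\bar f$ homeomorphically
over each edge.

At each special vertex $u$ keep the circle $C_u$. If $f(u)$ is special,
keep $f_u$ as well. It still has the correct values on edges, because $f$
is injective on an arc formed by null edges issuing from $u$ and the
first non-null edge after them.

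All other vertices of $T$ are non-critical and have valence two. For a
special $u$ with $f(u)$ not special, this holds because $u$ is not
critical, not a base and not a landing point, and $f(u)$ has valence two.
At these vertices the two edges are mapped in different directions, and
we define the maps of directions as in Step 2.

A periodic vertex of $\bar f$ comes from a periodic vertex of $f$ outside
$N$ or from a component of $N_0$. A special periodic vertex of $f$ is
tame, so its whole cycle is special, and by (ii) the collapse does not
change this cycle. Thus every cycle of $\bar f$ is either an unchanged
special cycle or consists of non-special vertices. So (A1) still holds.
The orbits used to ground the hairs are special and are unchanged, so
(A3) holds too.

Finally, suppose that a non-null edge $e$ becomes a periodic edge with
Julia ends. Then the ends of $e$ are periodic Julia vertices of $f$. By
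(i), and since the maps $f_z$ permute the directions of $N_0$, the first
and the last edge of the arc $f(e)$ are not null. This arc contains only
one non-null edge, because $\bar f(e)$ is an edge. Hence $f(e)$ is a
single edge. Repeating the argument, we see that $e$ is periodic under
$f$. Then $e\subset N_0$, a contradiction. So $\bar f$ satisfies (A2),
and it is admissible.
\end{proof}

\section{The space of all limit laminations}\label{s:space}

Propositions~\ref{p:real} and~\ref{p:nec} give an exact statement at each
depth.

\begin{thm}\label{t:depth}
For an $n$-tree $T$ the following are equivalent: $T=T_n(\sim)$ for a
laminational relation $\sim$; $T=T_n(P)$ for a postcritically finite
polynomial $P$; there is an admissible tree map on $T$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Clearly (2) implies (1).

Assume (1), so that $\lam_{\sim_i}\to\lam$, and fix $n$. Passing to a
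subsequence, we may assume that all trees $T_n(\sim_i)$ are equal to one
tree $T$. By Lemmas~\ref{l:carry} and~\ref{l:qcarry} it carries $\lam$,
and by Proposition~\ref{p:nec} there is an admissible tree map on it.
This is (3).

Assume (3). By Proposition~\ref{p:real} and Lemma~\ref{l:qcarry}, for
each $n$ there is a postcritically finite polynomial $P_n$ such that one
$n$-tree carries both $\lam$ and $\lam_{P_n}$. By Lemma~\ref{l:carry} the
distance between these laminations is at most $2\pi d^{-n}$. This is (2).
\end{proof}

\begin{cor}
In every degree, the q-laminations and the laminations of polynomials
with connected, locally connected Julia sets have the same closure. Every
isolated point of this closure is the lamination of a postcritically
finite polynomial.
\end{cor}

The proof also identifies the limits of hyperbolic laminations. Recall
that a postcritically finite polynomial is \emph{hyperbolic} if all its
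critical points lie in the Fatou set.

\begin{cor}
A lamination is a limit of laminations of hyperbolic postcritically
finite polynomials if and only if the tree maps in
Theorem~\ref{t:main}{\rm(3)} can be chosen without critical Julia
vertices.
\end{cor}

\begin{proof}
If there are no critical Julia vertices, then the polynomial given by
Proposition~\ref{p:real} is hyperbolic. Conversely, apply the
construction of Section~\ref{s:nec} to the relation of a hyperbolic
postcritically finite polynomial. Its critical points are tame and
special, so they keep their orbits. Each of them escapes or falls into a
critical cycle. Now argue as in the proof of Theorem~\ref{t:main}.
\end{proof}

\begin{thebibliography}{BMOV13}

\bibitem[BLMW]{blmw} J. Belk, J. Lanier, D. Margalit, R. Winarski,
\emph{Recognizing topological polynomials by lifting trees},
arXiv:1906.07680.

\bibitem[BL02]{bl02} A. Blokh, G. Levin, \emph{An inequality for
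laminations, Julia sets and ``growing trees''}, Ergodic Theory Dynam.
Systems \textbf{22} (2002), 63--97.

\bibitem[BMOV13]{bmov13} A. Blokh, D. Mimbs, L. Oversteegen,
K. Valkenburg, \emph{Laminations in the language of leaves}, Trans. Amer.
Math. Soc. \textbf{365} (2013), 5367--5391; arXiv:1106.0273.

\bibitem[BOPT]{bopt16} A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin,
\emph{The combinatorial Mandelbrot set as the quotient of the space of
geolaminations}, arXiv:1503.00351.

\bibitem[BOT17]{bot18} A. Blokh, L. Oversteegen, V. Timorin,
\emph{Perfect subspaces of quadratic laminations}, arXiv:1707.05384.

\bibitem[BOT26]{bot26} A. Blokh, L. Oversteegen, V. Timorin,
\emph{Limit cubic laminations}, arXiv:2607.26812.

\bibitem[DH]{dh} A. Douady, J. H. Hubbard, \emph{\'Etude dynamique des
polyn\^omes complexes I, II}, Publ. Math. Orsay (1984--85).

\bibitem[Kiw02]{kiw02} J. Kiwi, \emph{Wandering orbit portraits}, Trans.
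Amer. Math. Soc. \textbf{354} (2002), 1473--1485.

\bibitem[Poi93]{poi93} A. Poirier, \emph{On postcritically finite
polynomials, part 2: Hubbard trees}, arXiv:math/9307235; see also
\emph{Hubbard trees}, Fund. Math. \textbf{208} (2010), 193--248.

\bibitem[Thu86]{thu86} W. Thurston, \emph{Minimal stretch maps between
hyperbolic surfaces}, preprint (1986), arXiv:math/9801039.

\bibitem[Thu09]{thu09} W. Thurston, \emph{On the geometry and dynamics of
iterated rational maps}, in: Complex dynamics, A K Peters, Wellesley, MA
(2009), 3--137.

\bibitem[WZ25]{wz25} P. Wu, G. Zhang, \emph{Gluing polynomials along the
circle}, arXiv:2511.10042.

\end{thebibliography}

\end{document}
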